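\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ind}{\mathds 1}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title[Spectral gap of the multicolour East model]{A short proof of the
spectral gap bounds for the multicolour East model}
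\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multicolour East model superposes rotated copies of the East model on
$\Z^d$ whose vacancies block one another. Couzini\'e gave geometric conditions
for its spectral gap to be positive. He also showed, in several regimes of the
vacancy densities, that for $d=2$ the gap agrees to leading order with that of
the East model at the smallest density. We give short proofs of both theorems.
A single argument covers all the regimes, imports no finite-volume estimate for
the East model, and needs no relation between the densities: with at most three
vacancy types, neutral density bounded below and smallest vacancy density
$2^{-\theta}$, the gap is at least $2^{-\theta^2/4-O(\theta\log\theta)}$.
\end{abstract}

\maketitle

\section{Introduction}

Garrahan and Chandler~\cite{GC} proposed a model of glass formers built from the
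East process. In the East process on $\Z^d$ each site is vacant or occupied. A
site $x$ is resampled at rate one, becoming vacant with probability $q$,
provided that one of the sites $x-\be_1,\dots,x-\be_d$ is vacant. Vacancies thus
spread in the positive coordinate directions. In the model of~\cite{GC} each
vacancy carries one of the $2^d$ possible orientations of this rule.

Couzini\'e~\cite{Cou} studied the fully directed version, in which a vacancy can
be created or removed only by a neighbour of the same orientation. He allowed
any set of orientations, each with its own density, and called the result the
\emph{multicolour East model} (MCEM). It is a close relative of the kinetically
constrained models~\cite{CMRT,HT}, with the added difficulty that vacancies of
different types obstruct each other.

There are two main theorems in~\cite{Cou}. The first concerns ergodicity. The
second identifies the leading order of the spectral gap for $d=2$ in three
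regimes of the densities. Each regime has its own geometric construction, and
all three rely on finite-volume estimates for the East model
from~\cite{CFM,CM}. We reprove both theorems. The second proof becomes short for
three reasons.
\begin{itemize}
\item We call a type \emph{frequent} only if its density exceeds a constant, and
\emph{rare} if its density is below a much smaller constant. Frequent vacancies
can then be cleared inside windows of bounded size. The cost of such a move is
polynomial in the smallest density, so it never has to be optimised.
\item Rare vacancies are avoided rather than removed. One elementary lemma on
oriented percolation provides the paths around them.
\item The exponent $\theta^2/4$ comes from a direct dyadic recursion, which runs
on these random paths just as it would on $\Z^2$.
\end{itemize}
The argument also covers the densities left open in~\cite{Cou}, including the
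case of two frequent types with opposite orientations.

Several ideas are borrowed. The overall plan is that of~\cite{Cou}: apply a
constrained Poincar\'e inequality, clear the frequent types, and move the rare
ones on a random grid. So are the proofs of Theorem~\ref{thm:1}(A) and
Lemma~\ref{lem:upper}, the use of a small cube containing every type, and the
device of fetching a vacancy along a cleared line. Lemma~\ref{lem:ext} and its
proof adapt Martinelli and Toninelli~\cite[Section~2]{MT}, who also applied such
inequalities to percolation events on many scales. Lemma~\ref{lem:three} is a
form of the two-block estimate in the bisection method of~\cite{CMRT}. Gaining
entropy by passing to blocks is the idea behind~\cite{CFM}. The proof of
Lemma~\ref{lem:ports} is modelled on Lipschitz percolation~\cite{DDGHS}. All
these ingredients are proved below.

\subsection{Construction}
We label vacancy types by sign vectors $h\in H_d:=\{-1,1\}^d$. The
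\emph{propagation directions} of $h$ are $h_1\be_1,\dots,h_d\be_d$. (The type
$h\in\{0,1\}^d$ of~\cite{Cou} is our $\mathbf 1-2h$.) Fix a nonempty
$G\subset H_d$ and densities $\bq=(q_h)_{h\in G}$ with $q_h>0$ and
$p:=1-\sum_hq_h>0$. Each site carries a type of $G$ or the \emph{neutral state}
$\star$. Let $\nu(h)=q_h$, $\nu(\star)=p$ and $\mu=\nu^{\otimes\Z^d}$. We write
$\mu_V$ and $\var_V$ for the mean and variance over the sites of $V$, and
$\omega^{x,a}$ for the configuration $\omega$ with the state at $x$ replaced by
$a$.

\begin{definition}[The $G$-MCEM]
Let $c_x^h(\omega)$ be the indicator that $\omega_{x-h_i\be_i}=h$ for some $i$.
When $c_x^h=1$, the state at $x$ jumps from $\star$ to $h$ at rate $q_h$ and
from $h$ to $\star$ at rate $p$. There are no other transitions.
\end{definition}

The process is reversible for $\mu$, and local functions form a core for its
generator~\cite{Lig}. Put
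$\nabla_x^hf(\omega)=f(\omega^{x,h})-f(\omega^{x,\star})$ and
\[
\cD_W(f)=\sum_{x\in W}\sum_{h\in G}p\,q_h\,\mu\big(c_x^h(\nabla_x^hf)^2\big).
\]
The Dirichlet form is $\cD=\cD_{\Z^d}$. The spectral gap $\gamma(G;\bq)$ is the
infimum of $\cD(f)/\var(f)$ over nonconstant local $f$. The process is
\emph{ergodic} if $0$ is a simple eigenvalue of the generator in $L^2(\mu)$. For
$|G|=1$ it is the East process, whose gap at density $q$ we denote by
$\gamma_d(q)$.

\section{Results}

The first result is~\cite[Theorem~1]{Cou}. We view $H_d$ as the hypercube graph.

\begin{maintheorem}\label{thm:1}
Let $\bq$ be arbitrary.
\begin{itemize}
\item[(A)] For $G=H_d$ the process is not ergodic.
\item[(B)] For $G\ne H_d$ we have $\gamma(G;\bq)>0$ in each of the following
cases:
\begin{itemize}
\item[(B.i)] all types of $G$ share a propagation direction;
\item[(B.ii)] $G$ is contained in a star, that is, in the set formed by a vertex
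of $H_d$ and its neighbours.
\end{itemize}
\end{itemize}
\end{maintheorem}

For the second result write $q=\min_{h\in G}q_h$ and $\theta=\log_2(1/q)$.
Chleboun, Faggionato and Martinelli~\cite[Theorem~1]{CFM} proved that
\begin{equation}\label{eq:east}
\gamma_2(q)=2^{-\frac{\theta^2}{4}(1+o(1))}\qquad\text{as }q\to0 .
\end{equation}

\begin{maintheorem}\label{thm:2}
For every $\Delta\in(0,1)$ there are $C,q_0>0$ with the following property. If
$d=2$, $|G|\le3$, $p\ge\Delta$ and $q\le q_0$, then
\begin{equation}\label{eq:main}
2^{-\theta^2/4-C\theta\log_2\theta}\le\gamma(G;\bq)\le\frac{p}{1-q}\,\gamma_2(q).
\end{equation}
Consequently, uniformly over all $\bq$ with $p\ge\Delta$,
\begin{equation}\label{eq:log}
\lim_{q\to0}\frac{\log\gamma(G;\bq)}{\log\gamma_2(q)}=1 .
\end{equation}
\end{maintheorem}

We use \eqref{eq:east} only to pass from \eqref{eq:main} to \eqref{eq:log}.

\begin{remark}
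Theorem~2 of~\cite{Cou} assumes $|G|\in\{2,3\}$, $p>\Delta$ and one of five
further conditions on the densities, labelled (2.i)--(3.iii). Theorem~\ref{thm:2}
contains all five cases. The conclusion is printed in~\cite{Cou} as
$\gamma(G;\bq)/\gamma_2(q)\to1$, but the statement proved there is
\eqref{eq:log}, and the logarithms cannot be omitted. Indeed, two types with
densities $q$ and $1/2$ fall under (2.ii), and the upper bound in
\eqref{eq:main} then gives $\gamma(G;\bq)/\gamma_2(q)\le1/2$.
\end{remark}

\section{Key tools}

Distances are measured in the supremum norm, and $\cE+x$ is the translate of an
event $\cE$ by $x$. We fix the half-space
\[
\HH=\{y\in\Z^d: y_1+y_2<0\},
\]
with $y_2:=0$ if $d=1$. Comparing $f$ with its value at $\omega^{x,\star}$ gives
\begin{equation}\label{eq:var}
\var_x(f)\le\sum_{g\in G}q_g(\nabla_x^gf)^2\le\max_{g\in G}(\nabla_x^gf)^2 .
\end{equation}

\subsection{A Poincar\'e inequality with constraints in a half-space}

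\begin{lemma}\label{lem:ext}
Let $r_1\le\dots\le r_\ell$. For each $n\le\ell$ let $\cE_n$ be an event
depending only on $\HH\cap[-r_n,r_n]^d$, and put $\cE=\bigcap_n\cE_n$. Suppose
that
\begin{equation}\label{eq:small}
\sum_{n\le\ell}(2r_n+1)^{d/2}\mu(\cE_n^c)^{1/2}\le\tfrac12 .
\end{equation}
Suppose also that $\mu(\ind_{\cE}\var_0(f))\le T\,\cD_W(f)$ for all local $f$,
where $W$ is finite. Then $\gamma(G;\bq)\ge(4T|W|)^{-1}$.
\end{lemma}

\begin{proof}
Order $\Z^d$ by $y_1+y_2$, breaking ties lexicographically. The set $V_x$ of
sites before $x$ contains $x+\HH$. For local $f$ put $f_x=f-\mu_xf$ and
$m_x=\mu_{V_x}f_x$. Finitely many $m_x$ are nonzero, they are orthogonal in
$L^2(\mu)$, and they sum to $f-\mu(f)$. Hence $\var(f)=\sum_x\|m_x\|^2$.

Let $\cB_n$ be the event that $\cE_n$ is the first of the events to fail. Then
\[
m_x=\mu_{V_x}(\ind_{\cE+x}f_x)+\sum_n\mu_{V_x}(\ind_{\cB_n+x}f_x).
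\]
By Jensen's inequality the first term has squared norm at most
$\mu(\ind_{\cE+x}\var_x(f))\le T\cD_{W+x}(f)$.

The event $\cB_n+x$ depends only on $S=x+(\HH\cap[-r_n,r_n]^d)\subset V_x$.
Consider the orthogonal projection $P=\mu_{V_x\setminus S}(1-\mu_x)$. It
annihilates $m_y$ for $y\in V_x\setminus S$, because $\mu_ym_y=0$. It also
annihilates $m_y$ for $y$ after $x$, because then $m_y$ does not depend on
$\omega_x$. By Cauchy--Schwarz,
\[
\|\mu_{V_x}(\ind_{\cB_n+x}f_x)\|^2=\|\mu_S(\ind_{\cB_n+x}Pf)\|^2
\le\mu(\cE_n^c)\|Pf\|^2\le\mu(\cE_n^c)\sum_{y\in S\cup\{x\}}\|m_y\|^2 .
\]
Summed over $x$, this is at most $\mu(\cE_n^c)(2r_n+1)^d\var(f)$. The triangle
inequality in $\ell^2(\Z^d)$ and \eqref{eq:small} now give
$\var(f)^{1/2}\le(T|W|\cD(f))^{1/2}+\frac12\var(f)^{1/2}$.
\end{proof}

\subsection{Comparison with the East model}

\begin{lemma}\label{lem:upper}
We have $\gamma(G;\bq)\le\frac p{1-q}\gamma_d(q)$, where $q=\min_hq_h$.
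\end{lemma}

\begin{proof}
Let $q_h=q$, and let $f$ depend only on the positions of the $h$-vacancies.
These positions are Bernoulli$(q)$, and $\nabla_x^gf=0$ for $g\ne h$. So
$\cD(f)$ is the Dirichlet form of a rotated East model, with the factor $(1-q)q$
replaced by $pq$.
\end{proof}

\subsection{Legal paths}
A \emph{legal path in $U$} is a sequence of configurations in which each step
changes a site $x\in U$ between $\star$ and some type $g$, while one of the
sites $x-g_i\be_i$ lies in $U$ and carries $g$. Such a path can be reversed, and
it stays legal whatever the states outside $U$ are.

\begin{definition}
Fix a configuration $\omega$. The set $U$ \emph{delivers} $g$ to $y\in U$ if
some legal path in $U$ starts from $\omega$ and ends with $g$ at $y$. For
$F\subset G$, the set $U$ \emph{frees} $y\notin U$ \emph{for $F$} if it delivers
each $g\in F$ to one of the sites $y-g_i\be_i$.
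\end{definition}

\begin{lemma}\label{lem:path}
Let $U$ be finite, $y\notin U$, $W=U\cup\{y\}$ and
$\rho=\min(p,\min_hq_h)$.
\begin{enumerate}[(a)]
\item If $U$ frees $y$ for $F$, then the configurations $\omega^{y,a}$,
$a\in F\cup\{\star\}$, are connected by legal paths in $W$. If moreover
$\omega_y\in F\cup\{\star\}$, then $W$ delivers every $g\in F$ to $y$.
\item If $U$ frees $y$ for $F$ throughout an event $\cE$, then
\[
\mu\Big(\ind_\cE\max_{g\in F}(\nabla_y^gf)^2\Big)\le\rho^{-3|W|}\cD_W(f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Deliver $g$ next to $y$, switch $y$ between $g$ and $\star$, and reverse the
delivery.

(b) Join $\omega^{y,g}$ to $\omega^{y,\star}$ by a self-avoiding legal path in
$W$. It has at most $(|G|+1)^{|W|}\le\rho^{-|W|}$ steps. The squared increment
of $f$ along each step appears in
$\Sigma=\sum_{x\in W}\sum_hpq_h\mu_W(c_x^h(\nabla_x^hf)^2)$ with weight at least
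$\rho^{|W|+1}$. By Cauchy--Schwarz,
$(\nabla_y^gf)^2\le\rho^{-2|W|-1}\Sigma$, and $\mu(\Sigma)=\cD_W(f)$.
\end{proof}

\subsection{A three-block inequality}
Consider finitely many independent variables, each equal to $h$ with probability
at least $q$, and a function $f$ of them. For a set $X$ of indices let $\ind_X$
be the indicator that some variable in $X$ equals $h$. For disjoint $X,Z$ put
\[
\Phi(X,Z)=\E\big[\ind_X\var_Z(f)\big].
\]
A union bound shows that $\Phi$ is subadditive in $X$. The Efron--Stein
inequality shows that it is subadditive in $Z$.

\begin{lemma}\label{lem:three}
If $X,Y,Z$ are disjoint and nonempty, then
\[
\Phi(X,Z)\le\frac{4}{1-(1-q)^{|Y|}}\max\{\Phi(X,Y),\Phi(Y,Z)\}.
\]
\end{lemma}

\begin{proof}
Let $\pi=\E\ind_Y\ge1-(1-q)^{|Y|}$ and $\bar f=\E_Y(\ind_Yf)/\pi$. Then
\[
\E_Y(f-\bar f)^2=\var_Y(f)+\pi^{-2}\operatorname{Cov}_Y(f,\ind_Y)^2
\le\pi^{-1}\var_Y(f).
\]
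By convexity, $\var_Z(\bar f)\le\pi^{-1}\E_Y(\ind_Y\var_Z(f))$. Multiply the
inequality $\var_Z(f)\le2\E_Z(f-\bar f)^2+2\var_Z(\bar f)$ by $\ind_X$ and take
expectations. This gives $\Phi(X,Z)\le\frac2\pi(\Phi(X,Y)+\Phi(Y,Z))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

\subsection{A blocked cube: Proof of Theorem~\ref{thm:1}(A)}
Let $\cA$ be the event that every $x\in\{0,1\}^d$ carries the type
$g=2x-\mathbf 1$. The sites $x-g_i\be_i$ lie in the same cube and carry other
types. So no transition leaves $\cA$, and by reversibility none enters it. The
generator therefore annihilates the nonconstant function $\ind_\cA$.\qed

\subsection{Types sharing a direction: Proof of Theorem~\ref{thm:1}(B.i)}
Both cases of (B) follow from one property of a set $F\subset G$ and of sets
$U_n\subset\HH\cap[-3n,3n]^d$, $n\ge1$.
\begin{itemize}
\item[(C)] There are events $\cA_n$, depending only on $U_n$, with
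$\mu(\cA_n^c)\le Ce^{-cn}$. Whenever $\cA_n$ occurs and all states in $U_n$
belong to $F\cup\{\star\}$, the set $U_n$ frees the origin for $F$.
\end{itemize}
Here $C,c>0$ may depend only on $d$ and on a lower bound for $p$ and the $q_g$
with $g\in F$. It is enough to check (C) for large $n$.

If (C) holds with $F=G$, then the gap is positive. Indeed, for large $n$ the
single event $\cA_n$ satisfies \eqref{eq:small}. The other hypothesis of
Lemma~\ref{lem:ext} follows from \eqref{eq:var} and Lemma~\ref{lem:path}(b).

There is an \emph{$F$-seed at $z$} if, in the cube $z+\{-1,0,1\}^d$, the corner
$z-g$ carries $g$ for each $g\in F$ and all other sites are neutral. We record
two facts.
\begin{itemize}
\item[(S)] \emph{A seed delivers every $g\in F$ to each of its neutral sites.}
Starting from $z-g$, move every coordinate that has to change to its middle
value, and then complete the moves. These steps are propagation directions of
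$g$. No intermediate site is a corner, so $g$ can spread along this route.
\item[(L)] \emph{Let $g_1=1$ for all $g\in F$, and let $U$ deliver every
$g\in F$ to $v$. Suppose that $v+\be_1,\dots,v+m\be_1$ lie outside $U$ and that
the first $m-1$ of them have states in $F\cup\{\star\}$. Then $U$ together with
these $m-1$ sites frees $v+m\be_1$ for $F$.} This follows from
Lemma~\ref{lem:path}(a) by induction on $m$.
\end{itemize}

\begin{lemma}\label{lem:line}
If $g_1=1$ for all $g\in F$, then {\rm(C)} holds with
$U_n=\HH\cap([-3n,-1]\times[-1,1]^{d-1})$.
\end{lemma}

\begin{proof}
For $n\ge3$ let $\cA_n$ be the event that there is an $F$-seed at $-m\be_1$ for
some $m\in[n,2n]$. These cubes lie in $U_n$, and at least $n/3$ of them are
disjoint. Apply (S), and then (L) with $v=-(m-1)\be_1$.
\end{proof}

In case (B.i) a lattice symmetry makes $\be_1$ the common direction, and
Lemma~\ref{lem:line} applies with $F=G$.\qed

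\subsection{Subsets of a star: Proof of Theorem~\ref{thm:1}(B.ii)}
In the next lemma and its corollary, $d\ge2$ and $F\subset G$ contains two
distinct types $\alpha,\beta$ such that
\begin{equation}\label{eq:star}
\{g\in F:g_1=-1\}=\{\alpha\},\qquad\{g\in F:g_2=-1\}=\{\beta\}.
\end{equation}
We show that a seed frees the sites of a cone around the direction
$\be_1+\be_2$.

\begin{lemma}\label{lem:cone}
Let $n_1,n_2,r\ge2$ be integers with
\begin{equation}\label{eq:cone}
\min(n_1,n_2)-r\ge(1-p/2)\max(n_1,n_2).
\end{equation}
Put $z=-n_1\be_1-n_2\be_2$. Let $U$ consist of the sites of $\HH$ at distance
less than $r$ from the rectangle spanned by $z$ and $0$. There is an event of
probability at least $1-4e^{-cr}$, depending only on
$U\setminus(z+\{-1,0,1\}^d)$, on which the following holds. If there is an
$F$-seed at $z$ and all states in $U$ belong to $F\cup\{\star\}$, then $U$ frees
the origin for $F$. The constant $c>0$ depends only on a lower bound for
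$p,q_\alpha,q_\beta$.
\end{lemma}

\begin{proof}
Write $(i,j)$ for the site $z+i\be_1+j\be_2$, so that the origin is
$t=(n_1,n_2)$. Put $a_0=b_0=1$ and
\[
b_{j+1}=\min\{i>b_j:\omega_{(i,j)}=\alpha\},\qquad
a_{i+1}=\min\{j>a_i:\omega_{(i,j)}=\beta\}.
\]

\emph{The event.} Let $j^*$ be the first $j$ with $b_j\ge n_1$. We require
$j^*\le n_2-r$ and $b_{j^*}<n_1+r$. We also require the same for $(a_i)$, with
$n_1$ and $n_2$ exchanged. The first requirement depends only on the sites
$(i,j)$ with $2\le i<n_1+r$ and $0\le j<n_2-r$. These lie in $U$ and outside the
cube of the seed.

Different rows are independent, so $b_1<b_2<\cdots$ are distributed as the
successes in independent trials, indexed by $2,3,\dots$, with success
probability $q_\alpha\le1-p$. The first requirement fails only if there are at
least $n_2-r\ge(1-p/2)n_1$ successes before $n_1$, or none in $[n_1,n_1+r)$. By
Hoeffding's inequality this has probability at most
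$e^{-p^2n_1/2}+(1-q_\alpha)^r$. Since $n_1\ge r$, the stated bound follows by
symmetry.

\emph{The legal paths.} Only the states in $U$ matter. We may therefore assume
that all states of the lattice are in $F\cup\{\star\}$ and that all $a_i,b_j$
are finite. Define
\begin{gather*}
V=\{(i,j):0\le i\le b_j,\ 0\le j\le a_i\},\\
I_j=(b_j,b_{j+1}]\times\{j\},\qquad J_i=\{i\}\times(a_i,a_{i+1}].
\end{gather*}
Since $b_j>j$ and $a_i>i$, the segments $I_j$ and $J_i$ are disjoint from each
other, from $V$ and from the seed. For $y=(i,j)\in V$ let $B_y$ be the union of
\begin{itemize}
\item the seed and the sites $v\in V$ with $v\le y$ coordinatewise,
\item the segments $I_{j'}$ with $j'<j$ and $b_{j'}<i$,
\item the segments $J_{i'}$ with $i'<i$ and $a_{i'}<j$.
\end{itemize}
The set $B_y$ increases with $y$. We prove by induction on $i+j$ that $B_y$
delivers every type of $F$ to $y$, and that $B_y\setminus\{y\}$ frees $y$ for
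$F$ if $y\notin\{0,1\}^2$.

The sites of $\{0,1\}^2$ are neutral sites of the seed by \eqref{eq:star}, so
(S) applies to them. Every other $y\in V$ has $i,j\ge1$, and by
Lemma~\ref{lem:path}(a) it suffices to free it. By symmetry assume $i\ge j$.
Then $y-\be_1\in V$, because $j\le i\le a_{i-1}$. By induction every type other
than $\alpha$ can be delivered to $y-\be_1$, and these types propagate along
$\be_1$.

It remains to deliver $\alpha$ to $y-\be_2$. If $y-\be_2\in V$, use induction
again. Otherwise $b_{j-1}<i\le b_j$, so $y-\be_2\in I_{j-1}\subset B_y$. The
site $v=(b_{j-1},j-1)$ lies in $V$, and $B_v$ is disjoint from $I_{j-1}$. By
induction and (L), each site of $I_{j-1}$ is freed for $F\setminus\{\alpha\}$ by
$B_v$ and the sites of $I_{j-1}$ to its left. Only the right end of $I_{j-1}$
carries $\alpha$. Make the other sites neutral, working from right to left. Then
$\alpha$ spreads from the right end over all of $I_{j-1}$. This completes the
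induction.

On our event $t\in V$. The segments $I_j$ included in $B_t$ have $j<j^*$, so
they lie in $U$, and likewise for the $J_i$. Thus $B_t\setminus\{t\}\subset U$.
\end{proof}

\begin{corollary}\label{cor:star}
Under \eqref{eq:star}, property {\rm(C)} holds with $U_n=\HH\cap[-3n,3n]^d$.
\end{corollary}

\begin{proof}
Require an $F$-seed at $-m(\be_1+\be_2)$ for some $m\in[n,2n]$. Require also,
for every such $m$, the event of Lemma~\ref{lem:cone} with $n_1=n_2=m$ and
$r=\lfloor pn/2\rfloor$.
\end{proof}

In case (B.ii), reflect the axes so that the centre of the star is $\mathbf 1$.
Each type then has at most one negative coordinate. Either (B.i) holds, or
$d\ge2$ and $F=G$ satisfies \eqref{eq:star}. In the latter case
Corollary~\ref{cor:star} applies.\qed

\section{The spectral gap in two dimensions: Proof of Theorem~\ref{thm:2}}

The upper bound in \eqref{eq:main} is Lemma~\ref{lem:upper}. The lower bound
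reduces to the following statement.

\begin{proposition}\label{prop:main}
For every $\lambda\in(0,1)$ there are $\delta=\delta(\lambda)\in(0,\lambda)$ and
$C$ such that the lower bound in \eqref{eq:main} holds under these assumptions:
$p\ge\lambda$, and $G\subsetneq H_2$ is the union of a set $F$ of
\emph{frequent} types, with $q_g\ge\lambda$, and a nonempty set $R$ of
\emph{rare} types, with $q_h\le\delta$.
\end{proposition}

To deduce the theorem put $\lambda_0=\Delta$, $\lambda_{j+1}=\delta(\lambda_j)$
and $q_0=\lambda_3$. If $q\le q_0$, at most two densities exceed $\lambda_3$. So
one of the three intervals $(\lambda_{j+1},\lambda_j]$, $j=0,1,2$, contains no
density, and the proposition applies with $\lambda=\lambda_j$.

We now prove the proposition. Reflecting the axes, we may assume that
$G\subset\{(1,1),\alpha,\beta\}$ with $\alpha=(-1,1)$ and $\beta=(1,-1)$.
Exchanging the two coordinates if necessary, we may also assume that
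\[
\text{either}\quad\alpha\notin F,\qquad\text{or}\quad
F=\{\alpha,\beta\}\text{ and }R=\{(1,1)\}.
\]
Put $k=\lceil8/\lambda\rceil$. We shall choose a large integer $M$ and then a
small $\delta$, both depending only on $\lambda$. Constants $C,c$ depend only on
$\lambda$. They do not depend on $M$ until $M$ is fixed at the end of
Section~\ref{sec:events}.

\subsection{Moving a rare vacancy through the frequent ones}
Fix $h\in R$. If $h\ne\alpha$, put
\[
s^1=-M\big(k+3,\;kh_2\big),\qquad s^2=-M\big(k+2,\;(k+1)h_2\big).
\]
If $h=\alpha$, take the vectors defined for $\beta$ and exchange their
coordinates. The vectors $s^1,s^2$ are linearly independent and lie in $\HH$.
From either of them the origin is reached by propagation directions of $h$.

Let the \emph{window} $W^i$ consist of the sites of $\HH\setminus\{s^i\}$ at
distance less than $M$ from the rectangle spanned by $0$ and $s^i$. A window
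contains no point of the lattice $\Z s^1+\Z s^2$. Indeed, such a point $y$ lies
in $M\Z^2$, so it would lie in the rectangle itself. It also has
$h\cdot y\in(2k+3)M\Z$, which in the rectangle happens only at $0$ and $s^i$.

\begin{lemma}\label{lem:hop}
For $i=1,2$ and $M$ large there is an event $\cH^i$, depending only on $W^i$,
that fails with probability at most $Ce^{-cM}+CM^2\delta$ and has the following
property. On $\cH^i\cap\{\omega_{s^i}=h\}$, the set $W^i\cup\{s^i\}$ frees the
origin for $F\cup\{h\}$.
\end{lemma}

\begin{proof}
Write $s=s^i$, $W=W^i$ and $n=\lfloor M/4\rfloor$. We require first that $W$
contain no rare vacancy. This fails with probability at most $CM^2\delta$. The
further requirements below fail with total probability at most $Ce^{-cM}$.

\emph{Case 1: $\alpha\notin F$.} Take $U_n$ and $\cA_n$ from
Lemma~\ref{lem:line}. Let $\Gamma$ be the lattice path from $s$ to $0$ that
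consists of the west side and one horizontal side of the rectangle. It lies in
$\HH\cup\{0\}$, and its steps are propagation directions of $h$. We require
$\cA_n+y$ for every $y\in\Gamma\setminus\{s\}$.

The set $y+U_n$ lies strictly west of $y$, in the row of $y$ and the two
adjacent rows. It does not contain $s$, because any site of $\Gamma$ strictly
east of $s$ lies in row $0$, while $|s_2|\ge M$. Hence $y+U_n\subset W$, and
this set frees $y$ for $F$. In particular the origin is freed for $F$.

To deliver $h$, make the interior sites of $\Gamma$ neutral one at a time using
Lemma~\ref{lem:path}(a). Proceed from east to west, so that no set $y+U_n$ is
altered before it is used. Then $h$ spreads from $s$ along $\Gamma$ to the site
preceding the origin.

\emph{Case 2: $F=\{\alpha,\beta\}$ and $h=(1,1)$.} Let $z=s+(1,1)$. The cube
$z+\{-1,0,1\}^2$ has $s=z-h$ as a corner. The map $y\mapsto-y$ exchanges
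$\alpha$ and $\beta$, so Corollary~\ref{cor:star} applies to $F$ after this
reflection. For each of the eight sites $y\ne s$ of the cube it gives an event
on which $y-U_n$ frees $y$ for $F$. We require these eight events.

The set $y-U_n$ consists of sites whose coordinate sum exceeds that of $y$, and
it lies in $W$. Treating the eight sites in increasing order of coordinate sum,
we can therefore give them any states in $F\cup\{\star\}$ and leave all other
sites unchanged. Since $\omega_s=h$, we can build a $G$-seed at $z$.

Finally we require the event of Lemma~\ref{lem:cone} for the set of types $G$,
the site $z$ and $r=M$. Condition \eqref{eq:cone} holds because $pk\ge8$. This
event does not depend on the cube, so it still holds once the seed is built.
Lemma~\ref{lem:cone} then frees the origin for $G$.
\end{proof}

\begin{remark}
For small $q$, the five regimes of~\cite{Cou} all fall under Case~1. Case~2
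serves only to remove the conditions on the densities.
\end{remark}

\subsection{Paths around the rare vacancies}
Put
\[
K=\lceil\theta\rceil,\qquad \ell=K^2,\qquad L=K^5,\qquad N=(4K+1)2^KL,
\]
and $\Lambda=\{0,\dots,N-1\}^2$. Note that $K$ is large when $\delta$ is small.
The \emph{stations} are the sites $x(u)=u_1s^1+u_2s^2$ with $u\in\Lambda$. Let
$S_h=F\cup\{h,\star\}$.

Call $u\in\Lambda$ \emph{closed} if one of the events $\cH^1+x(u)$ and
$\cH^2+x(u)$ fails, or if $u\ne0$ and $\omega_{x(u)}\notin S_h$. All other
points of $\Z^2$ are \emph{open}. A point is closed with probability at most
$\varepsilon=Ce^{-cM}+CM^2\delta$. The windows and the stations both scale with
$M$. Hence there is $\kappa=\kappa(k)$ such that points at distance greater than
$\kappa$ depend on disjoint sets of sites.

A \emph{walk} on $\Z^2$ may always take the steps $-\be_1$ and $\be_2$. From a
closed point it may also take the step $\xi=\be_1-\be_2$. A walk is \emph{bad}
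if it is self-avoiding, has $n\ge1$ steps, and at least $n/4$ of them equal
$\xi$. A \emph{port} is a point at which no bad walk starts. Ports are open.

\begin{lemma}\label{lem:ports}
Let $u,v$ be ports with $v-u=(a,b)$, where $0<a\le2b$ and $0<b\le2a$. Then a
path of open points with steps $\be_1,\be_2$ leads from $u$ to $v$.
\end{lemma}

\begin{proof}
Let $X$ be the set of points reached by walks from $u$ or $v$. We claim that $X$
contains neither $u+\xi$ nor $v+\xi$. Otherwise some self-avoiding walk from $u$
or $v$ has displacement $\xi+\sigma(a,b)$ with $\sigma\in\{-1,0,1\}$. Let it
have $n_1,n_2,n_3$ steps $-\be_1,\be_2,\xi$ respectively. Then
\[
n_1=n_3-1-\sigma a,\qquad n_2=n_3-1+\sigma b .
\]
If $\sigma=1$, then $b-a\le a<n_3$. If $\sigma=-1$, then $a-b\le b<n_3$. In
every case $n_1+n_2\le3n_3$, so the walk is bad, a contradiction.

Thus $Y=\{y\in X:y+\xi\notin X\}$ contains $u$ and $v$. All points of $Y$ are
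open. The set $X$ is stable under the steps $-\be_1$ and $\be_2$, hence under
$-\xi$. So each line on which $y_1+y_2$ is constant contains at most one point
of $Y$.

Let $y\in Y$. If $y+\be_1\in X$, then $y+\be_1\in Y$, since
$y+\be_1+\xi\in X$ would give $y+\xi\in X$. If $y+\be_1\notin X$, then
$y+\be_2\in Y$. So an infinite path in $Y$ with steps $\be_1,\be_2$ starts at
$u$, and it must pass through $v$.
\end{proof}

A given sequence of $n$ steps forms a bad walk only if at least $n/4$ specified
points are closed. Among these, at least $n/(4(2\kappa+1)^2)$ are at mutual
distance greater than $\kappa$. So for $M$ large and then $\delta$ small,
\begin{equation}\label{eq:bad}
\mu(\text{a bad walk of $n$ steps starts at }u)\le3^n\varepsilon^{cn}\le M^{-4n}
\quad\text{for all }u\text{ and }n .
\end{equation}

\subsection{The good events}\label{sec:events}
Divide $\Lambda$ into \emph{cells} $Lw+[0,L)^2$. The \emph{node} of a cell is
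its lexicographically first port, if it has one. For $0\le j\le K$, the
\emph{block} $Q_j(w)$ is the set of nodes of the $4^j$ cells indexed by
$2^jw+[0,2^j)^2$. It is defined when these cells lie in $\Lambda$.

For $n<\ell$ let $\cE_n^h$ be the event that no bad walk of $n$ steps starts at
$0$. Let $\cE_\ell^h$ be the event that
\begin{itemize}
\item no bad walk of $\ell$ or more steps starts at $0$,
\item every cell has a node, and
\item $\omega_{x(u)}=h$ for some $u\in Q_K(4K,4K)$.
\end{itemize}

Let $\cF$ be generated by the states of all sites that are not stations, and by
the positions and states of the stations whose state is outside $S_h$. No
translate of a window by a station contains a station. So the open points, the
ports and the nodes are $\cF$-measurable. Given $\cF$, the stations with state
in $S_h$ are independent with law $\nu_h=\nu(\,\cdot\mid S_h)$, and
$\nu_h(h)\ge q$.

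To bound the failure probability of $\cE_\ell^h$, choose in each cell $\ell$
points at mutual distance greater than $2\ell+\kappa$. This is possible for
large $K$. The events that a bad walk of fewer than $\ell$ steps starts at these
points are independent, and by \eqref{eq:bad} each has probability at most
$1/2$. A longer bad walk starts at a given point with probability at most
$2^{-\ell}$. So a cell has no node with probability at most $(\ell+1)2^{-\ell}$.
Since $q\ge2^{-K}$,
\begin{equation}\label{eq:fail}
\mu\big((\cE_\ell^h)^c\big)\le2^{-\ell}+N^2(\ell+1)2^{-\ell}+(1-q)^{4^K}
\le2^{-K^2+CK}.
\end{equation}

Carry out this construction for every $h\in R$. Put
$\cE_n=\bigcap_{h\in R}\cE_n^h$ and $\cE=\bigcap_{n\le\ell}\cE_n$. All
translated windows, and all stations other than the origin, lie in $\HH$. Hence
$\cE_n$ depends only on $\HH\cap[-r_n,r_n]^2$, with $r_n=CMn$ for $n<\ell$ and
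$r_\ell=CMN$. By \eqref{eq:bad} and \eqref{eq:fail}, the sum in
\eqref{eq:small} is at most
\[
CM\sum_{n\ge1}nM^{-2n}+CMN\,2^{-K^2/2+CK}.
\]
We fix $M$ large and then $\delta$ small, so that this is at most $1/2$ and all
earlier requirements hold. From now on constants may depend on $M$.

\subsection{Dyadic recursion: Proof of Proposition~\ref{prop:main}}
Let $W=[-r_\ell,r_\ell]^2$, so that $|W|\le2^{CK}$. By Lemma~\ref{lem:ext} it
suffices to prove, for local $f$, that
\begin{equation}\label{eq:goal}
\mu(\ind_\cE\var_0(f))\le2^{\theta^2/4+C\theta\log_2\theta}\,\cD_W(f).
\end{equation}
Let $\var_0^h$ denote the variance in $\omega_0$ under $\nu_h$. Keeping only the
pairs of states that involve $\star$, we get
\[
p\sum_{g\in F\cup\{h\}}q_g(\nabla_0^gf)^2\le\nu(S_h)^2\var_0^h(f).
\]
The event $\cE$ does not depend on $\omega_0$, so \eqref{eq:var} gives
\begin{equation}\label{eq:split}
\mu(\ind_\cE\var_0(f))\le\frac1\lambda\sum_{h\in R}
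\mu\big(\ind_\cE\ind_{\{\omega_0\in S_h\}}\var_0^h(f)\big).
\end{equation}

Fix $h\in R$ and condition on $\cF$. We work on the $\cF$-measurable event
$\cG$ that $\omega_0\in S_h$, that $0$ is a port and that every cell has a node.
On $\cG$ the station of every open $u\in\Lambda$ has law $\nu_h$. Identify $u$
with its station, and define $\Phi$ as in Lemma~\ref{lem:three} under the
conditional law. The point $0$ is the node of its cell, so $0\in Q_K(0,0)$. The
term of \eqref{eq:split} indexed by $h$ is therefore at most
\begin{equation}\label{eq:top}
\mu\Big(\ind_\cG\,\Phi\big(Q_K(4K,4K),Q_K(0,0)\big)\Big).
\end{equation}
We bound $\Phi$ on three successive scales.

\emph{Neighbouring stations.} Put
\[
\psi=\sum_{u\in\Lambda}\sum_{i=1,2}\ind_{\cH^i+x(u)}\,
\ind_{\{\omega_{x(u)+s^i}=h\}}\max_{g\in F\cup\{h\}}(\nabla_{x(u)}^gf)^2,
\qquad\Psi=\mu(\psi\mid\cF).
\]
If $u$ and $u+\be_i$ are open points of $\Lambda$, then
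$\Phi(\{u+\be_i\},\{u\})\le\Psi$ by \eqref{eq:var} applied to $\nu_h$. The
windows have bounded size, so Lemmas~\ref{lem:hop} and~\ref{lem:path}(b) give
\begin{equation}\label{eq:psi}
\mu(\Psi)\le2N^2q^{-C}\cD_W(f)\le2^{C\theta}\cD_W(f).
\end{equation}

\emph{Nodes.} For $0\le j\le K$ define
\[
\phi_j=\max\Phi\big(Q_j(w+v),Q_j(w)\big),
\]
where the maximum is over $v\in[3K+j,5K-j]^2$ and all $w$ for which both blocks
are defined. In a pair counted by $\phi_0$, the two nodes differ by a vector
with coordinates in $[(3K-1)L,(5K+1)L]$. By Lemma~\ref{lem:ports} they are
joined by an open path with steps $\be_1,\be_2$. This path stays in $\Lambda$
and has at most $K^7$ steps. Halve it repeatedly, applying
Lemma~\ref{lem:three} with $Y$ the midpoint. This gives
\begin{equation}\label{eq:zero}
\phi_0\le(4/q)^{\lceil7\log_2K\rceil}\Psi\le2^{C\theta\log_2\theta}\Psi .
\end{equation}

\emph{Blocks.} Take a pair counted by $\phi_j$ with $j\ge1$, and split each
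block into its four sub-blocks. By subadditivity, its value of $\Phi$ is at most
a sum of $16$ terms of the form
\[
\Phi\big(Q_{j-1}(w'+2v+\zeta),Q_{j-1}(w')\big),\qquad\zeta\in\{-1,0,1\}^2 .
\]
Apply Lemma~\ref{lem:three} with $Y=Q_{j-1}(w'+v)$, which lies between the two
sub-blocks and has $4^{j-1}$ elements. The two resulting pairs have
displacements $v$ and $v+\zeta$, so both are counted by $\phi_{j-1}$. Since
$1-(1-q)^m\ge\frac12\min(1,mq)$, we obtain
\[
\phi_j\le128\cdot2^{(\theta-2(j-1))_+}\,\phi_{j-1}.
\]
Now $\sum_{j\ge0}(\theta-2j)_+\le\theta^2/4+\theta$. Hence
\begin{equation}\label{eq:rec}
\Phi\big(Q_K(4K,4K),Q_K(0,0)\big)=\phi_K\le128^K\,2^{\theta^2/4+\theta}\,\phi_0 .
\end{equation}

Inserting \eqref{eq:rec}, \eqref{eq:zero} and \eqref{eq:psi} into
\eqref{eq:top} and \eqref{eq:split} proves \eqref{eq:goal}. This completes the
proof of Proposition~\ref{prop:main} and of Theorem~\ref{thm:2}.\qed

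\begin{thebibliography}{99}

\bibitem{CMRT}
N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli,
\emph{Kinetically constrained spin models},
Probab. Theory Related Fields \textbf{140} (2008), 459--504.

\bibitem{CFM}
P.~Chleboun, A.~Faggionato and F.~Martinelli,
\emph{Relaxation to equilibrium of generalized East processes on $\Z^d$:
renormalization group analysis and energy-entropy competition},
Ann. Probab. \textbf{44} (2016), 1817--1863.

\bibitem{Cou}
Y.~Couzini\'e,
\emph{The multicolour East model},
arXiv:2207.09782 (2022).

\bibitem{CM}
Y.~Couzini\'e and F.~Martinelli,
\emph{On a front evolution problem for the multidimensional East model},
Electron. J. Probab. \textbf{27} (2022), no.~143, 1--30.

\bibitem{DDGHS}
N.~Dirr, P.~W.~Dondl, G.~R.~Grimmett, A.~E.~Holroyd and M.~Scheutzow,
\emph{Lipschitz percolation},
Electron. Commun. Probab. \textbf{15} (2010), 14--21.

\bibitem{GC}
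J.~P.~Garrahan and D.~Chandler,
\emph{Coarse-grained microscopic model of glass formers},
Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 9710--9714.

\bibitem{HT}
I.~Hartarsky and C.~Toninelli,
\emph{Kinetically constrained models},
arXiv:2412.13634 (2024).

\bibitem{Lig}
T.~M.~Liggett,
\emph{Interacting particle systems},
Springer, 1985.

\bibitem{MT}
F.~Martinelli and C.~Toninelli,
\emph{Towards a universality picture for the relaxation to equilibrium of
kinetically constrained models},
Ann. Probab. \textbf{47} (2019), 324--361.

\end{thebibliography}

\end{document}
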